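\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\II}{\mathbb{I}}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gv}{G^{\vee}}
\newcommand{\rv}{\rho^{\vee}}
\newcommand{\LG}{{}^L G}
\newcommand{\cOE}{\mathcal{O}_{\mathcal{E}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}

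\begin{document}

\title[Exceptional monodromy without auxiliary primes]{Exceptional monodromy without auxiliary primes: raising the level at $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patrikis constructed geometric $\ell$-adic representations of $\Gal(\overline{\Q}/\Q)$ with exceptional monodromy groups by Ramakrishna's method, which adds ramification at auxiliary primes. We construct such representations with prescribed Hodge--Tate co-character and with no auxiliary primes. For example, for every $\ell \geq 11$ and every regular co-character $\mu$ of $\mr{G}_2$, $\mr{F}_4$ or $\mr{E}_8$ not conjugate to $\rv$, there are infinitely many representations with Zariski-dense image that are unramified outside $\ell$ and potentially crystalline of weight $\mu$ at $\ell$. For $\ell \leq 7$ one further prime suffices, and it may be chosen arbitrarily. The main new tool is a local theorem that changes the Hodge--Tate weights of a deeply ramified representation by an $\ell$-adically small perturbation.
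\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weights and the ramification of geometric Galois representations with exceptional monodromy. Let $G$ be a simply-connected group of exceptional type, with pinned adjoint dual group $\Gv$. If $G$ is not of type $\mr{E}_6$, put $K=\Q$ and $\LG=\Gv$. In type $\mr{E}_6$, let $K$ be an imaginary quadratic field and put $\LG=\Gv \rtimes \Gal(K/\Q)$, the Galois group acting through the pinned involution $\sigma$. We write $\gal{F}$ for the absolute Galois group of a field $F$, $h_{\Gv}$ for the Coxeter number, and $\rv$ for the half-sum of the positive co-roots of $\Gv$. By extending the lifting method of Ramakrishna and the level-raising method of Khare--Ramakrishna, Patrikis proved the following.

\begin{thm}[{\cite[Theorem 1.2]{Pat17}}]\label{old}
Let $\ell>4h_{\Gv}-1$, with $\ell \neq 229, 269, 367$ in type $\mr{E}_8$. Then infinitely many geometric representations $\gal{\Q} \to \LG(\Ql)$ have Zariski-dense image. Outside type $\mr{E}_6$ they can be taken to have Hodge--Tate co-character $\rv$.
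\end{thm}

The method has since been taken much further. The lifting theorem of Fakhruddin, Khare and Patrikis \cite{FKP} permits any regular Hodge--Tate co-character once $\ell$ is large. As in Theorem \ref{old}, the lifts are allowed to ramify at auxiliary primes, which are supplied by the \v{C}ebotarev density theorem and cannot be prescribed. There are also motivic constructions: rigid local systems in types $\mr{G}_2$, $\mr{E}_7$, $\mr{E}_8$ and $\mr{F}_4$ (\cite{DR}, \cite{Yun}, \cite{GLY}, \cite{Fae}), and potential automorphy \cite{BCE} or cubic threefolds \cite{KLM} in type $\mr{E}_6$. For examples that move in families, Griffiths transversality leaves only finitely many possible Hodge--Tate co-characters. Finally, there are representations with open image that ramify only at $\ell$ (see \cite{Ray} and the references there), but these are not shown to be de Rham.

We prescribe the Hodge--Tate co-character and the set of ramified primes at the same time. For co-characters $\mu, \nu$ of $\Gv$, write $\mu>\nu$ if $\mu-\nu$ is a non-zero sum of positive co-roots. The cyclotomic character $\kappa$ has Hodge--Tate weight $1$.

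\begin{thm}\label{main}
Let $G$ be a simply-connected group of exceptional type and let $\ell$ be any prime. In type $\mr{E}_6$, let $K$ be any imaginary quadratic field in which $\ell$ splits. Let $S$ be a finite set of primes containing $\ell$, other than $\{2\}$, $\{3\}$, $\{5\}$ and $\{7\}$. Let $\mu$ be a regular dominant co-character of $\Gv$ such that $\mu>\rv$ or $\mu>2\rv$. Then there are infinitely many pairwise non-conjugate continuous L-homomorphisms $\rho \colon \gal{\Q} \to \LG(\Qlb)$ such that
\begin{enumerate}
\item $\rho$ has Zariski-dense image;
\item $\rho|_{\gal{K}}$ is unramified outside $S$;
\item $\rho|_{\gal{\Ql}}$ becomes crystalline over some $\Ql(\zeta_{\ell^n})$, and has Hodge--Tate co-character $\mu$.
\end{enumerate}
\end{thm}

For every $\ell \geq 11$ we may take $S=\{\ell\}$, which is as small as possible. The condition on $\mu$ is mild. In types $\mr{G}_2$, $\mr{F}_4$ and $\mr{E}_8$ it holds for \emph{every} regular dominant $\mu$ except $\rv$. In type $\mr{E}_7$ it holds for all but finitely many. In type $\mr{E}_6$ it holds for all those in the co-root lattice except $\rv$.

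Theorem \ref{main} strengthens the first assertion of Theorem \ref{old} in the range of $\ell$, in the weights and in the ramification, at the price of coefficients in $\Qlb$. That price should be unavoidable: Fontaine and Mazur \cite{FM} conjecture that there are only finitely many such representations once $S$, $\mu$ and a finite extension of $\Ql$ are fixed. One would like the theorem for all regular $\mu$ and all $S$, and we do not prove this. In particular we do not remove the auxiliary primes for the co-character $\rv$ itself; see Remark \ref{limits}.

Here is the method. Following \cite{Pat16}, we start from two-dimensional representations composed with a principal homomorphism $\mr{PGL}_2 \to \Gv$. Ours are the members of a Hida family that have a fixed weight and a nebentypus of conductor $\ell^{2m}$, with $m \to \infty$. Theorems of Newton and Thorne (\cite{NT21}, \cite{NT23}) give control of their $\LG$-valued deformations on a ball whose radius is independent of $m$. This radius may be very small, so the ordinary deformations in the ball need not reach the weight $\mu$. We show instead that as $m$ grows, certain \emph{non-ordinary} potentially crystalline representations of weight $\mu$ come arbitrarily close to the ordinary locus, and so must meet the global deformation space.

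The automorphic model for this is the classical congruence between weight and level, due to Shimura and used systematically by Hida \cite{Hida} and Ash--Stevens \cite{AS}: modulo $\ell^n$, an algebraic representation restricted to $\Gamma_0(\ell^n)$ is filtered by its weight spaces. We prove a Galois-theoretic counterpart in \S\ref{local}. In the limit the problem becomes one about differential equations with trivial monodromy, and it is solved by a theorem of Feigin, Frenkel and Rybnikov \cite{FFR}, which we review in \S\ref{opers}. The uniform deformation theory is in \S\ref{hida}, and Theorem \ref{main} is proved in \S\ref{application}.

\section{Review of opers with trivial monodromy}\label{opers}

Let $T \subset B \subset \Gv$ be the pinned torus and Borel subgroup, and let $B^-$ be the opposite Borel subgroup. Write $\Lie \Gv=\fg=\mf{n}^- \oplus \mf{t} \oplus \mf{n}$, $N=\dim \mf{n}$ and $r=\dim \mf{t}$. Extend the pinning to Chevalley root vectors $e_\alpha$, and write $X_\alpha$ for the coefficient of $e_\alpha$ in $X \in \fg$. Let $\alpha_1, \dots, \alpha_r$ be the simple roots, $e=\sum e_{\alpha_i}$, and $\iota \colon \mr{PGL}_2 \to \Gv$ the principal homomorphism attached to $e$ and $\rv$. Put
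\[
H_0=\iota(\mr{PGL}_2) \quad \text{outside type } \mr{E}_6, \qquad H_0=(\Gv)^\sigma=\mr{F}_4 \quad \text{in type } \mr{E}_6 .
\]
By Dynkin's theorem \cite{Dyn}, a proper connected semisimple subgroup of $\Gv$ that contains a regular unipotent element is conjugate to $\iota(\mr{PGL}_2)$ or to $H_0$. These subgroups are their own normalizers in $\Gv$.

For the rest of the paper, fix $\mu$ as in Theorem \ref{main} and $k \in \{1,2\}$ with $\mu>k\rv$, and put
\[
\mu_0=k\rv .
\]
In type $\mr{E}_6$ we can and do take $k=1$, since $\rv$ is in the co-root lattice. Co-characters of $T$ are weights of $G$. We write $V_\lambda[\nu]$ for the $\nu$-weight space in the irreducible representation of $G$ of highest weight $\lambda$, and $s^\lambda$ for $\lambda(s)$. For $M \in \fg(\mathbb{C})$ consider the connection
\[
\nabla_M=d+\Bigl(\rv+\frac{M}{s}\Bigr)ds .
\]
Let $\mc{S}$ be the set of $M \in e+\mu_0+\mf{n}^-$ such that $M$ is conjugate to $\mu$ and $\nabla_M$ has trivial monodromy.

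\begin{thm}[Feigin--Frenkel--Rybnikov]\label{ffr}
The set $\mc{S}$ is finite, of cardinality $\dim V_{\mu-\rv}[\mu_0-\rv]$.
\end{thm}

We indicate how this translates the results of \cite{FFR}. The quantum shift of argument algebra $\mc{A} \subset U(\Lie G)$ of a regular element, here $\rv$, is the ring of functions on the space of $\Gv$-opers on $\mathbb{P}^1$ with a regular singularity at $0$ and a singularity of order two at $\infty$, with leading term given by that element (see also \cite{FFT}). For a real regular element, $\mc{A}$ acts on $V_{\mu-\rv}$ with simple spectrum, and the spectrum consists exactly of the opers with trivial monodromy whose residue at $0$ is the class of $\mu$.

The space of opers in question is an affine space of dimension $N+r$, and $M \mapsto \nabla_M$ maps $e+\Lie B^-$ to it. A gauge transformation of opers between two of the $\nabla_M$ is unipotent and regular on $\mathbb{A}^1$, and comparison of formal solutions shows that it equals $1$ at $\infty$. So the map is injective, and hence bijective by the Ax--Grothendieck theorem. Finally, $\mc{A}$ contains the Cartan subalgebra, whose elements are affine functions of the sub-leading coefficients at $\infty$, that is, of the $\mf{t}$-component of $M$. The highest weight vector of $V_\lambda$ corresponds to $M=e+\lambda+\rv$, so the weight of any eigenvector is the $\mf{t}$-component of $M$ minus $\rv$.

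We need to parametrize the connections with trivial monodromy by flags. For $y \in \Gv$ put
\[
\mc{L}_y(s)=s^{-\mu_0}\exp(-s\rv)\,y\,s^{\mu} \in \Gv((s)).
\]
Its class in the affine Grassmannian $\Gv((s))/\Gv[[s]]$ depends only on the flag $yB^-$, which we also call $y$. Let $\mc{Z} \subset \Gv/B^-$ be the open set where this class lies in the big cell. For $y \in \mc{Z}$ there is a unique factorization
\[
\mc{L}_y=h_y \cdot h_y^+, \qquad h_y=1+h_1(y)s^{-1}+\cdots \in \Gv[s^{-1}], \quad h_y^+ \in \Gv[[s]].
\]
Put $M(y)=\mu_0+[\rv,h_1(y)]$, and let $M^+(y)$ be its component in $\mf{n}$. Then $M^+ \colon \mc{Z} \to \mf{n}$ is a $T$-equivariant morphism between smooth varieties of dimension $N$.

\begin{lemma}\label{y0}
There is a point $y_0 \in \mc{Z}(\overline{\Q})$ which is an isolated solution of $M^+(y)=e$. If $\mu$ takes values in $H_0$, we can choose $y_0$ outside the Zariski closure of $TH_0B^-/B^-$.
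\end{lemma}

\begin{proof}
For $y \in \mc{Z}$ let
\[
\Psi=h_y^{-1}s^{-\mu_0}\exp(-s\rv)=h_y^+s^{-\mu}y^{-1}.
\]
By the first expression, $-\Psi'\Psi^{-1}$ is a polynomial in $s^{-1}$ beginning $\rv+M(y)/s$. By the second, it has a simple pole at $0$ with residue conjugate to $\mu$. So $\Psi$ is a single-valued fundamental solution of $\nabla_{M(y)}$. The formal solution at $\infty$ of this shape is unique, so $M(y)$ determines $h_y$, and hence the flag $y$.

Conversely, let $M \in \mc{S}$. The monodromy and the formal monodromy of $\nabla_M$ are trivial, so the product of its two Stokes matrices is $1$. They lie in opposite unipotent groups, so both are trivial, and the formal solution $h^{-1}s^{-\mu_0}\exp(-s\rv)$ converges. At $0$ there is a solution $h^+s^{-\mu}$ with $h^+$ holomorphic. Comparing the two shows that $h \in \Gv[s^{-1}]$ and that $M=M(y)$ for some $y \in \mc{Z}$. Thus the fibre of $M^+$ over $e$ is in bijection with $\mc{S}$. It is finite, and it is non-empty because $\mu_0-\rv$ is dominant and $\mu>\mu_0$.

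Now suppose $\mu$ takes values in $H_0$. We claim that $\mc{S} \not\subset \Lie H_0$. If $H_0=\iota(\mr{PGL}_2)$, at most one element of $\mc{S}$ lies in $\Lie H_0$. Here $\lambda=\mu-\rv$ is regular, so $\lambda-\beta-\beta'$ has multiplicity $2$ in $V_\lambda$ for adjacent simple roots $\beta,\beta'$ of $G$. The dominant weight $\mu_0-\rv$ lies below it, since $\mu-\mu_0$ is a positive multiple of $\rv$. Hence $|\mc{S}| \geq 2$.

In type $\mr{E}_6$, Theorem \ref{ffr} for $\mr{F}_4$ and Jantzen's twining formula \cite{Jan} show that $|\mc{S} \cap \Lie H_0|$ is the trace of $\sigma$ on $V_{\mu-\rv}[0]$. The monoid of $\sigma$-fixed dominant weights is generated by $\omega_2$, $\omega_1+\omega_6$, $\omega_4$ and $\omega_3+\omega_5$. Their zero weight spaces have dimensions $6, 20, 45, 374$, and the traces of $\sigma$ are $2,4,9,26$. So $\sigma$ has both eigenvalues $\pm 1$ on each. Taking Cartan products of eigenvectors, $\sigma$ has the eigenvalue $-1$ on $V_{\mu-\rv}[0]$. This proves the claim.

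Choose $y_0$ with $M(y_0) \in \mc{S} \setminus \Lie H_0$. For $y$ in a Zariski neighborhood of $y_0$, let $\widetilde{M}(y)$ be the unique $T$-conjugate of $M(y)$ whose coefficients on the simple roots are all $1$. If $y \in \mc{Z}$ is represented by an element of $H_0$, the factorization of $\mc{L}_y$ takes place in $H_0$, because an $H_0$-bundle on $\mathbb{P}^1$ that is trivial as a $\Gv$-bundle is trivial. So $\widetilde{M}$ takes values in $\Lie H_0$ on $TH_0B^-/B^-$, and therefore on its closure. It does not do so at $y_0$.
\end{proof}

\section{Raising the level at $\ell$}\label{local}

\subsection{Statement}
Let $m$ be a large even integer. We write $X=O(\ell^x)$ if $\|X\| \leq C|\ell|^x$, where $C$ is independent of $m$ and of all choices made for each $m$. Norms of group elements are taken in the adjoint representation on $\fg$.

Let $\mc{O}$ be the ring of integers in a sufficiently large finite extension of $\Ql$, which depends on $m$. Let $\epsilon \colon \Zl^\times \to \mc{O}^\times$ be a character of conductor $\ell^{2m}$, viewed as a character of $\gal{\Ql}$ through $\kappa$, and let $u_0 \in \mc{O}^\times$. Fix, independently of $m$, a small open polydisc in $\mc{Z}$ centered at $y_0$, with coordinates $y_1,\dots,y_N$. Put
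\[
A=\mc{O}[[y_1,\dots,y_N,u_1,\dots,u_r]],
\]
and define $u \in T(A)$ by $\alpha_i(u)=u_0(1+\ell^{m/2}u_i)$. Let $\delta_u \colon \gal{\Ql} \to T(A)$ be the product of $\rv \circ (\kappa^k\epsilon)$ with the unramified character sending geometric Frobenius to $u$. Let $\Gamma'$ be the closed commutator subgroup of $\gal{\Ql}$.

\begin{prop}\label{localprop}
For $m$ large there is a continuous homomorphism $\rho_{y,u} \colon \gal{\Ql} \to \Gv(A)$ with the following properties.
\begin{enumerate}
\item $\rho_{y,u}=\delta_u+O(\ell^m)$.
\item Every $\Qlb$-specialization is crystalline over $\Ql(\zeta_{\ell^{2m}})$, with Hodge--Tate co-character $\mu$. In a suitable trivialization of its filtered module, inertia acts through $\rv \circ \epsilon$ and the Hodge filtration is the one defined by $y\mu y^{-1}$.
\item For $0<j<h_{\Gv}$ there are homomorphisms $\lambda_j \colon \Gamma' \to \mc{O}$ such that for $\tau \in \Gamma'$ and every root $\alpha$ of height $j$,
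\[
\bigl(\log \rho_{y,u}(\tau)\bigr)_\alpha=\ell^m j^{-1}\lambda_j(\tau)M(y)_\alpha+O(\ell^{3m/2}).
\]
Moreover $\lambda_j$ is non-zero modulo $j\ell^2$.
\end{enumerate}
\end{prop}

Thus $\rho_{y,u}$ has weight $\mu$ although it is extremely close to a representation of weight $\mu_0$. We will obtain its $(\varphi,\Gamma)$-module by modifying that of $\delta_u$ at roots of unity, much as in \cite{Kis06} and \cite{BB}. The point is to find a basis of the modification that is close to the old basis.

Let $D=\{|z-1|<1\}$, with the operators $\varphi(z)=z^\ell$ and $\gamma_a(z)=z^a$ for $a \in \Zl^\times$. The function $s=\log z$ is a local parameter at each root of unity in $D$. Put $\delta(a)=\rv(a^k\epsilon(a))$. For $\Gv$-valued functions $f$ set
\[
\varphi_u(f)=u\varphi(f)u^{-1}, \qquad \gamma^\delta_a(f)=\delta(a)\gamma_a(f)\delta(a)^{-1}.
\]

\subsection{Solving the problem on one cluster}
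The group $(1+\ell^m\Zl)/(1+\ell^{2m}\Zl)$ is identified with $\Z/\ell^m$ by $b \mapsto (b-1)/\ell^m$. So we can choose a primitive $\ell^{2m}$-th root of unity $\zeta_0$ such that $\epsilon(b)=\zeta_0^{1-b}$ for $b \in 1+\ell^m\Zl$. At a root of unity $\zeta$ with $\zeta^a=\zeta_0$, where $a \in \Zl^\times$, prescribe the point
\[
L_\zeta=\rv(\epsilon(a))\,s^{-\mu_0}\,y\,s^{\mu}\,\Gv[[s]]
\]
of the affine Grassmannian. Since $\gamma_a(s)=as$, the collection $(L_\zeta)$ is invariant under all $\gamma_a^\delta$.

Put $w=\zeta_0^{\ell^m}$ and consider the cluster of those $\zeta$ with $\zeta^{\ell^m}=w$. For such $\zeta$ we have $\epsilon(a)=\zeta/\zeta_0$, which equals $(z/\zeta_0)\exp(-s)$ near $\zeta$. Hence
\[
L_\zeta=\rv(z/\zeta_0)\,\mc{L}_y(s)\,\Gv[[s]].
\]
Near every point of the cluster we also have $s=\eta^{-1}\log(1+\eta Z)$, where
\[
\eta=\ell^m, \qquad Z=\ell^{-m}(z^{\ell^m}/w-1).
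\]
The class of $\mc{L}_y(\eta^{-1}\log(1+\eta Z))$ in $\Gv((Z))/\Gv[[Z]]$ depends algebraically on $(y,\eta)$, and lies in the big cell near $(y_0,0)$. If our polydisc is small and $m$ is large, the class is therefore represented by an element $\tilde{h}_y \in \Gv[Z^{-1}]$ with constant term $1$. This element has bounded degree, its coefficients are $O(1)$, and its coefficient of $Z^{-1}$ is $h_1(y)+O(\ell^m)$.

Let $a$ run over the integers $0<a<\ell^m$ prime to $\ell$, and put
\[
g_1=\rv(z/\zeta_0)\,\tilde{h}_y\,\rv(z/\zeta_0)^{-1}, \qquad g_a=\gamma_a^\delta(g_1), \qquad w_a=w^{1/a}.
\]
Then $g_a$ is holomorphic on $D$ away from the cluster $z^{\ell^m}=w_a$, and it represents $L_\zeta$ at every point of that cluster.

\subsection{Gluing}
Put $Y_a=\ell^{-2}(z^{\ell^m}-w_a)$, and consider the tubes $U_a=\{|Y_a| \leq 1\}$. Distinct roots of unity are at distance at least $|\ell|$, so the sets $\varphi^{-i}(U_a)$, for $i \geq 0$, are pairwise disjoint. On the boundary $|Y_a|=1$ we use the ring
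\[
\mc{R}_a=\bigoplus_{0 \leq i<\ell^m}z^iA\langle Y_a,Y_a^{-1}\rangle=\mc{R}_a^+ \oplus \mc{R}_a^-,
\]
with its $\ell$-adic norm. Here $\mc{R}_a^+$ is spanned by the non-negative powers of $Y_a$, and $\mc{R}_a^-$ by the negative ones. Since $Z^{-1}=w\ell^{m-2}Y_1^{-1}$, we have $g_a=1+O(\ell^m)$ in $\Gv(\mc{R}_a)$.

An element $p \in \mc{R}_a^-$ is holomorphic on $|Y_a| \geq 1$. Expanding $Y_a^{-1}$ in a geometric series shows that $\varphi^i(p) \in \mc{R}_b^+$ whenever $(i,b) \neq (0,a)$. Moreover $\varphi^i(p)$ tends to the value $p(1)$ of $p$ at $z=1$ as $i \to \infty$.

For $p=(p_a) \in \bigoplus_a \fg \otimes \mc{R}_a^-$ of size $O(\ell^m)$, put
\[
g=\exp\Bigl(\sum_a\bigl(p_a-p_a(1)\bigr)\Bigr), \qquad W=\lim_{i \to \infty}\varphi_u^i(g)\cdots\varphi_u(g)\,g .
\]
By the Campbell--Hausdorff formula and the preceding remark, the polar part of $\log(g_a^{-1}W)$ has the form
\[
\log(g_a^{-1}W)^-=p_a-(\log g_a)^-+E_a(p),
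\]
where $E_a(p)=O(\ell^{2m})$ and $E_a$ has Lipschitz constant $O(\ell^m)$. By the contraction principle we can choose $p$ so that all these polar parts vanish, and then
\begin{equation}\label{polar}
p_a=(\log g_a)^-+O(\ell^{2m}).
\end{equation}

The function $W$ is holomorphic and equal to $1+O(\ell^m)$ on the complement $\Omega$ of all the open tubes $\varphi^{-i}\{|Y_a|<1\}$. By our choice of $p$, we have $g_a^{-1}W \in \Gv(\mc{R}_a^+)$. So $W$ extends meromorphically across $U_a$ and represents the $L_\zeta$ there. The identity
\[
W=\varphi_u^i(W)\,\varphi_u^{i-1}(g)\cdots g
\]
then extends $W$ across $\varphi^{-i}(U_a)$, where it represents the pull-backs of the $L_\zeta$ by $\varphi_u^i$. Thus $W$ is meromorphic on $D$, with poles of bounded order supported on $s=0$.

\subsection{Proof of Proposition \ref{localprop}}
The $(\varphi,\Gamma)$-module of $\delta_u$ has matrices $u$ and $\delta(a)$. In the basis $W$ they become
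\[
W^{-1}u\varphi(W)=g^{-1}u, \qquad P_a=W^{-1}\delta(a)\gamma_a(W) \quad (a \in \Zl^\times).
\]
The prescribed points of the affine Grassmannians are $\gamma_a^\delta$-invariant, so $P_a$ is holomorphic on $D$. It equals $\delta(a)+O(\ell^m)$ on $\Omega$, and $\Omega$ contains every circle $|z-1|=c$ that meets no root of unity. By the maximum principle, $P_a \in \Gv(A[[z-1]])$ and $P_a=\delta(a)+O(\ell^m)$ there.

Let $\cOE$ be the $\ell$-adic completion of $\mc{O}((z-1))$. Each $z^{\ell^m}-w_a$ is a unit in $\cOE$, so $g=1+O(\ell^m)$ in $\Gv(A\,\widehat{\otimes}_{\mc{O}}\,\cOE)$. We therefore have an \'etale $(\varphi,\Gamma)$-module with $\Gv$-structure over $A$, congruent to that of $\delta_u$ up to $O(\ell^m)$. Fontaine's equivalence with coefficients \cite{Dee} gives $\rho_{y,u}$. As $\Gv$ is smooth, we can frame it so that (1) holds.

Each specialization of our module is overconvergent. Over the Robba ring, after inverting $s$, the matrix $W$ identifies it with the module of $\delta_u$. The latter has the basis $s^{-\mu_0}$, on which $\gamma_a$ acts by $\rv(\epsilon(a))$. By Berger's description of $D_{\mr{cris}}$ and of its filtration \cite{Ber}, the representation is crystalline over $\Ql(\zeta_{\ell^{2m}})$, and its filtration is read from the completion of the module at $\zeta_0$. In the basis $s^{-\mu_0}$ this completion is $ys^\mu\Gv[[s]]$. This proves (2).

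Let $\alpha$ have height $j>0$, so that $h_1(y)_\alpha=M(y)_\alpha/j$. In $\mc{R}_1$ we have
\[
(\log g_1)_\alpha=\ell^m\,h_1(y)_\alpha\,\frac{w\,(z/\zeta_0)^j}{z^{\ell^m}-w}+O(\ell^{2m}).
\]
Apply $\gamma_a^\delta$, take polar parts, and use \eqref{polar}. Up to a term independent of $z$, we get
\[
(\log g)_\alpha=\ell^mj^{-1}M(y)_\alpha\,\Phi_j+O(\ell^{2m}), \qquad \Phi_j=\sum_a\frac{c_a\,z^{\langle aj\rangle}}{z^{\ell^m}-w_a}.
\]
Here $\langle aj\rangle$ is the least non-negative residue of $aj$ modulo $\ell^m$, and the $c_a \in \mc{O}^\times$ do not depend on $y$ or $u$.

Let $\Gamma_\infty=\ker\kappa \subset \gal{\Ql}$; its inertia subgroup is $\Gamma'$. Let $\mc{O}_j$ be the unramified $\Gamma_\infty$-module on which geometric Frobenius acts by $u_0^j$. Fontaine's equivalence identifies $H^1(\Gamma_\infty,\mc{O}_j/\ell^n)$ with $\cOE/(\ell^n,u_0^j\varphi-1)$, and the unramified classes are those of the constants. Let $\lambda_j$ be the restriction to $\Gamma'$ of the class of $\Phi_j$, with the appropriate sign. Modulo $O(\ell^{2m})$, the representation $\rho_{y,u}|_{\Gamma_\infty}$ is the first-order deformation of $\delta_u$ given by $\log g$. Since $\alpha(u) \equiv u_0^j \pmod{\ell^{m/2}}$, the formula in (3) follows.

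Finally, suppose that $\lambda_j \equiv 0 \pmod{\ell^n}$, and let $\ell^d$ be the exact power of $\ell$ dividing $j$. We must show that $n \leq d+1$. Write $\Phi_j=\varphi^d(\Phi)$, where
\[
\Phi=\sum_a\frac{c_a\,z^{i_a}}{X-w_a}, \qquad X=z^{\ell^{m-d}}, \quad i_a=\langle aj\rangle/\ell^d .
\]
The classes of $\Phi$ and $\Phi_j$ agree up to a unit. So $\Phi=(u_0^j\varphi-1)\xi$ for some $\xi$ in
\[
\mc{Q}=\cOE/(\ell^n\cOE+\mc{O}[[z-1]]).
\]
Let $\psi$ be the usual left inverse of $\varphi$. The $i_a$ are prime to $\ell$, so $\psi(\Phi)=0$ and $\psi(\xi)=u_0^j\xi$. The operator $\psi$ preserves the filtration of $\mc{Q}$ by pole order, and it acts by $\ell^{i-1}$ on the graded piece of order $i$. Hence $\xi$ has at most a simple pole, and $(X-1)\Phi=0$ in $\mc{Q}$.

Decompose this relation along the basis $z^i$, $0 \leq i<\ell^{m-d}$, over power series in $X-1$, and take the coefficient of $z^{i_1}$. We find that
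\[
\sum_{a \equiv 1 \ (\mr{mod}\ \ell^{m-d})}\frac{c_a(w_a-1)}{X-w_a}
\]
is congruent modulo $\ell^n$ to an element of $\mc{O}[[X-1]]$. Multiply by the common denominator $X^{\ell^d}-w^{\ell^d}$ and set $X=w$. This shows that $\ell^n$ divides $\ell^d(w-1)$, so $n \leq d+1$. \qed

\section{Uniform deformation theory along a Hida family}\label{hida}

\subsection{The family}
Let $\ell$, $S$ and $K$ be as in Theorem \ref{main}. Let $\Gamma=\Gal(K_S/\Q)$, where $K_S$ is the maximal extension of $K$ unramified outside $S$.

\begin{lemma}\label{seed}
There is a newform of weight at least $2$, ordinary at $\ell$ and of level supported on $S$, whose $\ell$-adic representation is residually absolutely irreducible and has non-abelian image on $\gal{\Ql}$.
\end{lemma}

\begin{proof}
A newform of weight $2$ that is an unramified twist of Steinberg at $\ell$ is ordinary, and its local image is non-abelian. If $\ell=11$ or $\ell \geq 17$, take any newform of weight $2$ on $\Gamma_0(\ell)$. It is residually irreducible, because Eisenstein primes of level $\ell$ divide $\ell-1$ \cite{Maz}.

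If $\ell=13$, take $\Delta$. It is ordinary and residually irreducible at $13$. Its reduction is wildly ramified at $13$ by \cite{Gro}, since there is no companion cusp form of weight $2$ and level $1$. The reduction is thus locally a non-split extension of distinct characters.

If $\ell \leq 7$, choose $q \in S \setminus \{\ell\}$. Let $\theta$ be a character of the units of the unramified quadratic extension of $\Q_q$, trivial on $\Z_q^\times$ and of large $q$-power order. Up to twist, all but finitely many global inertial types are realized by newforms \cite{Wei}. So there is a newform of weight $2$ that is an unramified twist of Steinberg at $\ell$, supercuspidal of type $\theta$ at $q$, and unramified elsewhere. Its reduction is absolutely irreducible already on $\gal{\Q_q}$.
\end{proof}

By Hida theory (\cite{Hida}, \cite{Wil}), this form lies in a family $\mathbf{r} \colon \Gamma \to \mr{GL}_2(\II)$, where $\II$ is a local domain, finite and torsion-free over the Iwasawa algebra. Over $\Frac\II$, the restriction $\mathbf{r}|_{\gal{\Ql}}$ is triangular. The ratio $\chi \colon \gal{\Ql} \to \II^\times$ of its diagonal characters is, on inertia, the universal character times a fixed character of finite order.

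For each large even $m$, choose $\pi_m \colon \II \to \mc{O}$ such that the specialization $\chi_m$ is $\kappa^k\epsilon$ on inertia, with $\epsilon$ of conductor $\ell^{2m}$. Then $\mathbf{r}_m$ comes from a newform of weight $k+1$. Applying Weierstrass preparation to norms gives:
\begin{equation}\label{weier}
\text{for non-zero $f \in \Frac\II$, the valuation of $\pi_m(f)$ is bounded as $m \to \infty$.}
\end{equation}
In particular, for large $m$ the image of $\mathbf{r}_m$ contains a non-trivial unipotent element, so the newform does not have CM.

Fix an element $\tau_0$ of inertia at $\ell$ with $\kappa(\tau_0)$ of infinite order, and a geometric Frobenius element $\tau_1 \in \Gamma_\infty$. Choose a basis over $\Frac\II$ in which $\mathbf{r}|_{\gal{\Ql}}$ is upper triangular and $\mathbf{r}(\tau_0)$ is diagonal. In this basis, let
\[
\varrho \colon \Gamma \to \LG(\Frac\II)
\]
be the product of $\iota \circ \mathbf{r}$ and the projection to $\Gal(K/\Q)$. Since $\ell$ splits in $K$, the restriction of its specialization $\varrho_m$ to $\gal{\Ql}$ takes values in $B$, with diagonal part $\delta_m=\rv \circ \chi_m$.

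Fix one large $m_0$, at which the change of basis is defined. For $0<|j|<h_{\Gv}$, the space $H^1(\gal{\Ql},\chi_{m_0}^j)$ is one-dimensional and restricts injectively to $\Gamma'$. A profinite group is not a finite union of closed subgroups of infinite index. So we can choose $\tau_2 \in \Gamma'$ such that evaluation at $\tau_2$ is injective on all these spaces and $\mathbf{r}_{m_0}(\tau_2) \neq 1$. Then $\varrho(\tau_2)=\exp(be)$ for some non-zero $b \in \Frac\II$.

\subsection{Coordinates}
The following lemma turns information at $m_0$ into bounds that are uniform in $m$.

\begin{lemma}\label{ift}
Let $R$ be a complete noetherian local $\Zl$-algebra with finite residue field, and let $R \to \II$ be a local homomorphism. Let $p_m$ be the resulting points of the generic fibre of $R$. Let $F=(F_1,\dots,F_n)$ be elements of $R \otimes \Frac\II$ whose coefficients are defined at $\pi_{m_0}$. Near $p_m$, regard $F$ as a map to affine space by specializing its coefficients under $\pi_m$. Suppose $dF$ is injective on the tangent space at $p_{m_0}$. Then there is a $C>0$ such that the following hold for all large $m$.
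\begin{enumerate}
\item If $p$ and $p'$ are within $|\ell|^C$ of $p_m$, then $\|p-p'\| \leq |\ell|^{-C}\|F(p)-F(p')\|$.
\item If the $F_i$ lie in $R$, and $c$ is a tangent vector at $p_m$ with values in a quotient of $\mc{O}$, then the entries of $\ell^Cc$ lie in the ideal generated by those of $dF(c)$.
\item If $R[1/\ell]$ is regular of dimension $n$ at $p_{m_0}$, then $F$ has an analytic section through $p_m$, with Lipschitz constant $|\ell|^{-C}$, on the ball of radius $|\ell|^{2C}$ about $F(p_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Present $R$ as the quotient by an ideal $I$ of a power series ring in $d$ variables over a ring of Witt vectors. Choose $d$ functions from among $I$ and the $F_i$ whose Jacobian determinant is non-zero at $p_{m_0}$. The determinant has non-zero image in $\Frac\II$, so by \eqref{weier} it has bounded valuation at the $p_m$. Now (1) follows from the inverse function theorem and (2) from Cramer's rule.

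In case (3), the chosen functions can be taken to be all the $F_i$, together with $d-n$ elements that generate $I$ locally at $p_{m_0}$. These elements generate $I$ after inverting some $f$ with $f(p_{m_0}) \neq 0$. By \eqref{weier}, $f$ has no zero on a ball of fixed radius about $p_m$. So the inverse function theorem also gives (3).
\end{proof}

For $g \in \Gv$ put
\[
x_\alpha(g)=-\bigl(\Ad(g)\rv\bigr)_\alpha, \qquad t_i(g)=\bigl(\Ad(g)e_{\alpha_i}\bigr)_{\alpha_i}.
\]
In characteristic zero these are \'etale coordinates along $T$, and $x_\alpha(\exp X)=\hgt(\alpha)X_\alpha$ to first order. Conjugation by $t \in T$ multiplies $x_\alpha$ by $\alpha(t)$ and fixes $t_i$. For a homomorphism $\rho \colon \gal{\Ql} \to \Gv$, define
\[
F^{\mr{loc}}(\rho)=\bigl(x_\alpha(\rho(\tau_0)),\ t_i(\rho(\tau_0)),\ t_i(\rho(\tau_1)),\ x_\alpha(\rho(\tau_2))\bigr),
\]
where $\alpha$ runs over all roots and $1 \leq i \leq r$. For $\rho \colon \Gamma \to \LG$, let $F^{\mr{glob}}(\rho)$ consist of all the $x_\alpha(\rho(\tau_0))$ and $t_i(\rho(\tau_0))$, together with the $x_\alpha(\rho(\tau_2))$ for $\alpha$ negative or simple.

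We apply Lemma \ref{ift} to framed deformation rings. The homomorphism $\iota$ need not be integral for small $\ell$. So in the global case we use the original basis of $\mathbf{r}$, and take as integral model of $\LG$ its closure in the automorphism group of a lattice in $\fg$ stable under the group scheme $\mr{PGL}_2 \times \Gal(K/\Q)$. The change of basis is absorbed into the coefficients of $F^{\mr{glob}}$, and by \eqref{weier} it distorts distances by a bounded factor. The completed local rings of the generic fibres are the framed deformation rings in characteristic zero \cite[\S 2.3]{Kis09}.

\begin{prop}\label{coords}
\leavevmode
\begin{enumerate}
\item Parts (1) and (2) of Lemma \ref{ift} hold for $F^{\mr{loc}}$ at the points $\delta_m$.
\item Part (3) of Lemma \ref{ift} holds for $F^{\mr{glob}}$ at the points $\varrho_m$.
\end{enumerate}
\end{prop}

\begin{proof}
Under $\delta_{m_0}$, the module $\fg$ is the sum of $\mf{t}$ and the root spaces. A homomorphism $\gal{\Ql} \to \mf{t}$ that vanishes on $\tau_0$ and $\tau_1$ is zero. A cocycle in a root space that vanishes on $\tau_2$ is a coboundary, and it is zero if it also vanishes on $\tau_0$. This proves (1).

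For (2), let $\Gamma$ act on $\fg$ through $\varrho_{m_0}$. Put $W_j=(\Sym^{2j} \otimes \det^{-j})(\mathbf{r}_{m_0})$. Let $K'=K$ in type $\mr{E}_6$, and otherwise let $K'$ be any imaginary quadratic field. Let $\omega$ be its quadratic character. Then $\fg$ is the sum of the $W_j \otimes \omega^{j+1}$, with $j$ running over the exponents of $\Gv$.

By \cite{NT21}, $W_j|_{\gal{K'}}$ is attached to a regular algebraic, conjugate self-dual, cuspidal automorphic representation. Its image over $K'(\zeta_{\ell^\infty})$ is Zariski-dense in $\mr{PGL}_2$, and hence enormous in the sense of \cite{NT23}. For such representations, \cite[Theorem A]{NT23} says that the adjoint Bloch--Kato Selmer group over $\Q$ vanishes. The adjoint representation in question is $\bigoplus_{i=0}^{2j}W_i \otimes \omega^{i+1}$. Therefore $H^1_f(\Q,\fg)=0$. The Weil--Deligne representations of $\fg$ are pure of weight zero at all primes, so $H^1_g(\Q,\fg)=0$ as well.

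Let $c \in Z^1(\Gamma,\fg)$ be killed by $dF^{\mr{glob}}$. Then $c(\tau_0)=0$. Consider the component of $c|_{\gal{\Ql}}$ of lowest height. If that height were negative, this component would be a cocycle in a sum of root spaces vanishing on $\tau_0$ and $\tau_2$, hence zero. So $c|_{\gal{\Ql}}$ takes values in $\mf{t} \oplus \mf{n}$, and its projection to $\mf{t}$ is unramified. Since $\mf{n}$ has positive Hodge--Tate weights, the class of $c$ lies in $H^1_g(\Q,\fg)=0$. Thus $c$ is the coboundary of some $X \in \fg$. The condition at $\tau_0$ gives $X \in \mf{t}$, and the conditions at the simple roots give $X=0$. So $dF^{\mr{glob}}$ is injective, and
\[
\dim Z^1(\Gamma,\fg) \leq \dim\fg+N+r .
\]
Complex conjugation acts on $\fg$ as a split Cartan involution \cite[Lemma 10.1]{Pat16}. The global Euler characteristic formula therefore gives
\[
\dim Z^1(\Gamma,\fg)=\dim\fg+N+r+\dim H^2(\Gamma,\fg).
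\]
Hence $H^2(\Gamma,\fg)=0$, and the framed deformation space is smooth at $\varrho_{m_0}$, of dimension equal to the number of entries of $F^{\mr{glob}}$.
\end{proof}

\section{Application to exceptional monodromy}\label{application}

We now prove Theorem \ref{main}. Let $C_0$ be a constant as in Proposition \ref{coords}(1). Conjugate $\varrho$ by a fixed large power of $\rv(\ell)$. By \eqref{weier}, we may then assume that for all large $m$,
\begin{equation}\label{close}
\|\varrho_m|_{\gal{\Ql}}-\delta_m\| \leq |\ell|^{3C_0}.
\end{equation}
Write $b_m=\pi_m(b)$; it has bounded valuation.

\subsection{Matching local and global representations}
Apply Proposition \ref{localprop} with the character $\epsilon$ attached to $\chi_m$ and with $u_0=\chi_m(\tau_1)$. Thus $\delta_u=\delta_m$ when all $u_i=0$. For each root $\alpha$, the element $\alpha(\delta_m(\tau_0))-1$ has bounded valuation. So we can conjugate $\rho_{y,u}$ by an element $1+O(\ell^m)$ of $\Gv(A)$ to arrange that $\rho_{y,u}(\tau_0) \in T(A)$. This preserves the conclusions of Proposition \ref{localprop}.

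\begin{prop}\label{match}
For all large $m$ there is a continuous L-homomorphism $\rho_m \colon \Gamma \to \LG(\Qlb)$ with $\rho_m=\varrho_m+O(\ell^m)$, such that $\rho_m|_{\gal{\Ql}}$ is $T$-conjugate to a specialization of $\rho_{y,u}$.
\end{prop}

\begin{proof}
First we show that $\lambda_j(\tau_2)$ has bounded valuation. The map $M^+$ is quasi-finite at $y_0$, hence dominant. So we can fix a point $y'$ of our polydisc with $M(y')_\alpha \neq 0$ for all $\alpha>0$. Specialize at $y=y'$ and $u_i=0$. For a suitable constant $C$, the $\alpha$-component of $\ell^{C-m}\log(\rho_{y,u}\delta_m^{-1})$ is integral, and it is a cocycle modulo $\ell^{m/2}$ that vanishes at $\tau_0$. By Proposition \ref{localprop}(3), one of its values has bounded valuation. By Proposition \ref{coords}(1), in the form of Lemma \ref{ift}(2), its value at $\tau_2$ then has bounded valuation. This proves the claim. We abbreviate $\lambda_j(\tau_2)$ to $\lambda_j$, so that
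\begin{equation}\label{first}
x_\alpha(\rho_{y,u}(\tau_2))=\ell^m\lambda_{\hgt\alpha}\,M(y)_\alpha+O(\ell^{3m/2}) \qquad (\alpha>0).
\end{equation}

Put $\theta=b_m/(\ell^m\lambda_1)$, so that $\theta^{-1}=O(\ell^m)$, and let
\[
\rho'_{y,u}=\rv(\theta)\,\rho_{y,u}\,\rv(\theta)^{-1}.
\]
At $\tau_0$, and for the negative roots at $\tau_2$, the coordinates of $\rho'_{y,u}$ differ from those of $\varrho_m$ by $O(\ell^m)$. So Proposition \ref{coords}(2) gives an analytic family of global representations
\[
\rho^{\mr{glob}}_{y,u}=\varrho_m+O(\ell^m)
\]
for which these coordinates are the same as for $\rho'_{y,u}$, and for which $x_\alpha(\rho^{\mr{glob}}_{y,u}(\tau_2))=b_m$ when $\alpha$ is simple.

The condition $F^{\mr{loc}}(\rho'_{y,u})=F^{\mr{loc}}(\rho^{\mr{glob}}_{y,u}|_{\gal{\Ql}})$ now amounts to $N+r$ equations in $N+r$ unknowns:
\begin{align*}
x_\alpha(\rho_{y,u}(\tau_2))&=\theta^{-\hgt\alpha}\,x_\alpha(\rho^{\mr{glob}}_{y,u}(\tau_2)) && (\alpha>0),\\
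t_i(\rho_{y,u}(\tau_1))&=t_i(\rho^{\mr{glob}}_{y,u}(\tau_1)) && (1 \leq i \leq r).
\end{align*}
The right side of the first equation is $\ell^m\lambda_1$ if $\alpha$ is simple, and $O(\ell^{2m})$ otherwise. The two sides of the second are $u_0(1+\ell^{m/2}u_i)+O(\ell^m)$ and $u_0+O(\ell^m)$. Divide the first equation by $\ell^m\lambda_{\hgt\alpha}$ and the second by $\ell^{m/2}u_0$. By \eqref{first}, the system takes the form
\[
M^+(y)-e=O(\ell^{m/2}), \qquad u_i=O(\ell^{m/2}),
\]
where the right sides are analytic in $(y,u)$.

The map $(M^+(y)-e,u_1,\dots,u_r)$ does not depend on $m$, and by Lemma \ref{y0} it has an isolated zero at the origin. So it restricts to a finite map from an affinoid neighborhood of the origin onto a closed polydisc about $0$. A sufficiently small perturbation has the same reduction, and is therefore also finite \cite[6.3.5]{BGR}. It is then surjective, as the dimensions agree. Hence the system has a solution $(y,u)$ for all large $m$. Let $\rho_m$ be the corresponding global representation.

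It remains to see that $\rho'_{y,u}=\rho_m|_{\gal{\Ql}}$. They have the same coordinates, and by \eqref{close} the second is within $|\ell|^{3C_0}$ of $\delta_m$. By Proposition \ref{coords}(1), it is enough to show that $\rho'_{y,u}$ is within $|\ell|^{C_0}$ of $\delta_m$.

Consider the conjugates of $\rho_{y,u}$ by $\rv(\vartheta)$ for $1 \leq |\vartheta| \leq |\theta|$. Their coordinates are within $|\ell|^{3C_0}$ of those of $\delta_m$, since this holds at both ends of the range and each difference is monotone in $|\vartheta|$. By Proposition \ref{coords}(1), their distance from $\delta_m$ never lies in the interval $(|\ell|^{2C_0},|\ell|^{C_0}]$. This distance extends to a continuous function of the real variable $|\vartheta|$, and it is $O(\ell^{m/2})$ at $|\vartheta|=1$. So it is at most $|\ell|^{2C_0}$ throughout.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The representations $\rho_m$ factor through $\Gamma$, so they satisfy (2). They satisfy (3) by Proposition \ref{localprop}(2). Their inertial types $\rv \circ \epsilon$ have unbounded order, so they fall into infinitely many conjugacy classes. It remains to show that for large $m$, the Zariski closure $H$ of $\rho_m(\gal{K})$ is $\Gv$.

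The element $\rho_m(\tau_0) \in T$ acts on the root space of $\alpha$ by $\chi_m(\tau_0)^{\hgt\alpha}+O(\ell^m)$. By \eqref{weier}, different heights give different eigenvalues, so $\Lie H$ is graded by height. It contains $\log\rho_m(\tau_2)=b_me+O(\ell^m)$. Hence it contains an element $e'=e+O(\ell^m)$ of height one, which is regular nilpotent.

Fix $\tau \in \gal{K}$ such that $\mathbf{r}(\tau)$ is not upper triangular. By \eqref{weier}, the coefficients of $\Ad(\varrho_m(\tau))e$ on the roots $-\alpha_i$ all have bounded valuation. So the corresponding coefficients of $\Ad(\rho_m(\tau))e' \in \Lie H$ are all non-zero. A parabolic subalgebra containing $e'$ contains $\Lie B$, and therefore $H^\circ$ lies in no proper parabolic subgroup. Thus $H^\circ$ is semisimple and contains a regular unipotent element. By Dynkin's theorem, either $H=\Gv$ or $H$ lies in a conjugate of $H_0$.

Suppose the latter. Then the filtered module of $\rho_m|_{\gal{\Ql}}$ has a reduction to $H_0$. By Proposition \ref{localprop}(2), some conjugate $H'$ of $H_0$ contains both the image of $\rv \circ \epsilon$ and a co-character defining the same filtration as $y\mu y^{-1}$.

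For large $m$ the image of $\rv \circ \epsilon$ is generated by a regular element of $T$, so $H'$ has a maximal torus inside $T$. The centralizer of $T \cap H_0$ is $T$, so $H'=nH_0n^{-1}$ with $n$ normalizing $T$. As $\epsilon$ has large order, $n^{-1}\rv n$ takes values in $T \cap H_0$. After changing $n$ by an element of $H_0$ normalizing $T \cap H_0$, this co-character is dominant, and then $n \in T$. It follows that $\mu$ takes values in $H_0$ and that $y \in TH_0B^-/B^-$. By Lemma \ref{y0}, this is impossible if the polydisc about $y_0$ was chosen small enough. So $H=\Gv$. \qed

\begin{rmk}\label{limits}
The excluded cases come from two places. The condition on $S$ is used only in Lemma \ref{seed}: there is no ordinary cusp form of $\ell$-power level for $\ell \leq 7$. The condition on $\mu$ is used only in Lemma \ref{y0}. For $\mu=\rv$ the representation $V_{\mu-\rv}$ is trivial, and the only point of $\mc{S}$ is $e+\rv$, which lies in the principal $\mf{sl}_2$. The argument then gives no way to leave the principal $\mr{PGL}_2$. We expect Theorem \ref{main} to hold in these cases too, but we have no proof.
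\end{rmk}

\end{document}
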